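\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\title[Dependence patterns that force the semicircle law]
{The dependence patterns that force the semicircle law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
The entries of a Hermitian random matrix are divided into independent classes,
with arbitrary dependence inside each class. We give a necessary and sufficient
condition for such a division to force the semicircle law. If a class meets
each row a bounded number of times, the condition says that the eighth moment
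of one Gaussian matrix tends to $14$, and lower moments do not suffice. In
general, the number of classes may tend to infinity arbitrarily slowly.
\end{abstract}

\maketitle

\section{The Result}

Let $X_n=(n^{-1/2}a_n(p,q))_{1\le p,q\le n}$ be a Hermitian random matrix, with
$a_n(p,q)$ centered and of unit variance. If the entries on and above the
diagonal are independent and have bounded moments, Wigner's theorem \cite{Wig}
gives
\begin{equation}\label{eq-wigner}
\lim_{n\to\infty}\EE\tr X_n^k\;=\;\int x^k\,\sigma(dx)\,,\qquad k\ge0\,,
\end{equation}
where $\tr=\frac1n\mathrm{Tr}$ and $\sigma$ is the semicircle law on $[-2,2]$.

Schenker and Schulz-Baldes \cite{SS} asked how much of the independence can be
given up. They divide the positions $(p,q)$ into the classes of an equivalence
relation $\sim_n$ with $(p,q)\sim_n(q,p)$. Different classes are independent,
and nothing is assumed inside a class. They prove \eqref{eq-wigner} when all
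moments of the $a_n(p,q)$ are bounded and the following conditions hold.
\begin{itemize}
\item[(C1)] The sizes of the classes of the $n$ positions in a row add up to
$o(n^2)$, uniformly in the row.
\item[(C2)] A class has at most $B$ positions in any row, with $B$ fixed.
\item[(C3)] Only $o(n^2)$ pairs of distinct equivalent positions lie in a common
row.
\end{itemize}
This was extended to other symmetry classes in \cite{HS}, and to convergence in
probability by Polaczyk \cite{Pol}. The theory of intrinsic freeness
\cite{Tro,BBH,BH} gives far more precise results when the covariance matrix of
the entries has small norm. With arbitrary dependence inside the classes, this
requires classes of size $o(n)$, much as (C1) does. Larger classes have been
treated by restricting the correlations inside them \cite{FL}, or for special
models, such as convolution matrices on groups \cite{Ada} and matrices built
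from $n$ randomly placed variables \cite{BT}. For patterned matrices, Banerjee
and Bose \cite{BB} study when only non-crossing pairings contribute to the
moments. Here we characterize all relations for which the semicircle law is
unavoidable.

We now fix the setting, and mostly omit the index $n$. For a class $\alpha$, let
$M_\alpha$ be the matrix $M$ with all entries outside $\alpha$ set to zero. An
ensemble $X$ as above is \emph{admissible} if the matrices $X_\alpha$ are
independent and the family $|a_n(p,q)|^2$ is uniformly integrable. The relations
$\sim_n$ \emph{force the semicircle law} if, for every admissible ensemble, the
empirical eigenvalue distribution $\mu_X$ converges weakly in probability to
$\sigma$.

We write $\|M\|$ for the operator norm, $\|M\|_r=(\EE\tr|M|^r)^{1/r}$, and
$\diag M$ for the diagonal part of $M$. Gaussian matrices are always Hermitian
and centered, with jointly Gaussian real and imaginary parts. Primes on random
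matrices denote independent copies. For Gaussian $Z$ and $Y$, put
$$
\kappa(Z,Y)\;=\;\EE\tr(ZZ'YY'Z'ZY'Y)\,,\qquad \kappa(Z)=\kappa(Z,Z)\,,
$$
where the four matrices on the right are taken independent.

Let $\Aa_n$ be the set of deterministic Hermitian matrices with entries of
modulus at most $n^{-1/2}$. For $A\in\Aa_n$, let
$\Sigma_A=\sum_\alpha A_\alpha^2$, and let $P_A$ be the spectral projection of
$\Sigma_A$ for $[0,2]$. With independent standard real Gaussians $g_\alpha$, set
$$
G_A=\sum_\alpha g_\alpha A_\alpha\,,\qquad \wt A_\alpha=P_AA_\alpha P_A\,,\qquad
\wt G_A=\sum_\alpha g_\alpha\wt A_\alpha\,.
$$
The criterion involves two numbers that depend only on $\sim_n$:
\begin{align*}
\delta_n&=\sup_{A\in\Aa_n}\|\Sigma_A-\diag\Sigma_A\|_1\,,\\
\kappa_n&=\sup_{A\in\Aa_n}\kappa(\wt G_A)
=\sup_{A\in\Aa_n}\sum_{\alpha,\beta,\gamma,\eta}
\tr\bigl(\wt A_\alpha\wt A_\beta\wt A_\gamma\wt A_\eta
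\wt A_\beta\wt A_\alpha\wt A_\eta\wt A_\gamma\bigr)\,.
\end{align*}

\begin{theo}\label{theo1}
For any sequence of relations $\sim_n$, the following are equivalent.
\begin{itemize}
\item[(i)] The relations force the semicircle law.
\item[(ii)] $\EE\mu_X\to\sigma$ weakly for every admissible Gaussian ensemble.
\item[(iii)] $\delta_n\to0$ and $\kappa_n\to0$.
\end{itemize}
\end{theo}

Under (C2) the suprema can be replaced by two counts. A \emph{pattern} is a word
in which each letter occurs twice. A closed walk $p_1,\dots,p_{2k},p_{2k+1}=p_1$
\emph{follows} a pattern of length $2k$ if the two steps $(p_i,p_{i+1})$ marked
by each letter are equivalent. Let $N_4$ count the closed walks that follow
$aabb$ and have $p_1\ne p_3$. Let $N_8$ count those that follow $abcdbadc$.
Finally, let $G$ be the matrix $G_A$ for which all entries of $A$ equal
$n^{-1/2}$.

\begin{theo}\label{theo2}
Each of the following statements implies the next.
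\begin{itemize}
\item[(a)] $\EE\tr G^8\to14$.
\item[(b)] $N_4=o(n^3)$ and $N_8=o(n^5)$.
\item[(c)] The relations force the semicircle law.
\end{itemize}
Under {\rm (C2)} all three are equivalent, and they hold if and only if
\eqref{eq-wigner} holds for every admissible ensemble with bounded moments.
\end{theo}

The number of independent classes that is needed can also be determined.

\begin{theo}\label{theo3}
Let $K_n$ be positive integers. There are relations with at most $K_n$ classes
that force the semicircle law if and only if $K_n\to\infty$.
\end{theo}

\noindent\emph{Remark:} Section~\ref{examples} shows that (C1) and (C3) alone
force the semicircle law, so that (C2) is not needed in \cite{SS} for weak
convergence. It also shows that the order eight in Theorem~\ref{theo2} cannot be
lowered, and that (c) does not imply (b) without (C2). For general relations we
have only the variational criterion (iii), and no counting formula.
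Section~\ref{freeness} shows that forcing the semicircle law also forces
asymptotic freeness.

The sufficiency proof rests on Lemma~\ref{lem1}, which bounds every crossing by
the single pattern $abcdbadc$. The idea of controlling all crossings by one
parameter comes from \cite{Tro,BBH}, and a finite moment criterion for Wigner
chaos is proved in \cite{KNPS}. The parameter $\kappa$ is weak enough to be
necessary as well. To see this, we build admissible ensembles whose eighth
moment isolates it.

\subsection*{Proof of Theorem \ref{theo1}}
We begin with some standard facts. By the Hoffman--Wielandt inequality,
$\EE|\tr f(X)-\tr f(Y)|\le\|X-Y\|_2$ for $1$-Lipschitz $f$. Truncating, centering
and normalizing each entry approximates an admissible ensemble in $\|\cdot\|_2$,
uniformly in $n$, by admissible ensembles with bounded $a_n(p,q)$. It therefore
suffices to verify (i) for the latter. We also use
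\begin{equation}\label{eq-squares}
\|\EE X^2-\EE Y^2\|_1\;\le\;\|X-Y\|_2\,(\|X\|_2+\|Y\|_2)\,.
\end{equation}

For Gaussian $Z$, let $\Phi_Z(M)=\EE_Z(ZMZ)$, the expectation being over $Z$
only. This map is self-adjoint for the trace inner product, and by
Cauchy--Schwarz its norm for $\|\cdot\|_2$ is at most $\|\EE Z^2\|$. The
noncommutative Khintchine inequality (see \cite{Tro}) gives
\begin{equation}\label{eq-khintchine}
\|Z\|_{2k}\;\le\;\sqrt{2k-1}\;\|\EE Z^2\|^{1/2}\,.
\end{equation}
We call a sequence of Gaussian matrices \emph{bounded} if
$\sup_n\|\EE Z^2\|<\infty$. By \eqref{eq-khintchine} and H\"older's inequality,
a fixed product of bounded Gaussian matrices is bounded in every $\|\cdot\|_r$
with $r<\infty$. Cyclicity of the trace gives
\begin{equation}\label{eq-kappa}
\kappa(Y,Z)\;=\;\kappa(Z,Y)\;=\;\|\Phi_Z(YY')\|_2^2\,.
\end{equation}
Adding an independent Gaussian matrix to $Y$ adds orthogonal terms to
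$\Phi_Z(YY')$. Hence $\kappa$ is \emph{monotone}: it does not decrease when an
independent Gaussian matrix is added to either argument.

\begin{lemma}\label{lem1}
If $Z$ is Gaussian and $\|\EE Z^2\|\le K$, then
$$
\Bigl|\EE\tr Z^k-\int x^k\,\sigma(dx)\Bigr|\;\le\;
C_{k,K}\bigl(\|\EE Z^2-1\|_1^{1/2}+\kappa(Z)^{1/4}\bigr)\,.
$$
\end{lemma}

\begin{proof}
Odd moments vanish. For even $k$, Wick's formula writes $\EE\tr Z^k$ as a sum
over pairings. Each term is the expected trace of a word in which every pair
carries its own independent copy of $Z$. If two neighbors are paired, their
product can be replaced by $\EE Z^2$, and then by $1$ at a cost of
$C\|\EE Z^2-1\|_2\le C'\|\EE Z^2-1\|_1^{1/2}$. Repeating this reduces each
non-crossing pairing to the empty word, and there are $\int x^k\sigma(dx)$ such
pairings.

A crossing pairing reduces to a non-empty one without paired neighbors. In it,
choose a pair at minimal distance. This pair encloses a product $w$ of $l\ge1$
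distinct copies. Integrating out the pair bounds the expected trace by
$C\|\Phi(w)\|_2$, where $\Phi=\Phi_Z$. Let $v=ZZ'$ be independent of $w$. We
integrate $w^*vwv^*$ once over $v$ and once over $w$, and obtain
\begin{equation}\label{eq-key}
\|\Phi(w)\|_2^2=\EE\tr\bigl(w^*\Phi^2(w)\bigr)=\EE\tr(w^*vwv^*)
=\EE\tr\bigl(\Phi^l(v)v^*\bigr)\,.
\end{equation}
The right side is at most
$K^{l-1}\|\Phi(v)\|_2\|v\|_2\le K^l\kappa(Z)^{1/2}$.
\end{proof}

Let $m_\alpha(p)$ be the number of positions of $\alpha$ in row $p$, and put
$\rho_n=n^{-3}\sum_{\alpha,p}m_\alpha(p)^2$. The next lemma shows that single
classes are negligible when $\delta_n$ is small.

\begin{lemma}\label{lem2}
One has $\rho_n\le\delta_n+1/n$ and $\max_\alpha|\alpha|\le n^2\rho_n^{1/2}$. For
$A\in\Aa_n$ and $Q=1-P_A$, one has $\tr Q\le\delta_n$,
$\tr(\Sigma_AQ)\le2\delta_n$, and
$$
\sum_\alpha\|A_\alpha-\wt A_\alpha\|_2^2\le4\delta_n\,,\qquad
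\sum_\alpha\|\wt A_\alpha\|_4^4\le12\delta_n+2\rho_n\,.
$$
\end{lemma}

\begin{proof}
If all entries of $A$ equal $n^{-1/2}$, the entries of
$M=\Sigma_A-\diag\Sigma_A$ add up to $n^2\rho_n-n$. This sum is at most
$n\|M\|\le n^2\|M\|_1$, which proves the first claim. The second follows from
$|\alpha|^2\le n\sum_pm_\alpha(p)^2$.

Now let $A$ be arbitrary and $P=P_A$. Since $0\le\diag\Sigma_A\le1$, we have
$2\tr Q\le\tr(\Sigma_AQ)\le\delta_n+\tr Q$. This gives the two bounds involving
$Q$. The identity $A_\alpha-\wt A_\alpha=QA_\alpha+PA_\alpha Q$ then gives the
bound on the first sum.

Put $\Delta_\alpha=\diag(A_\alpha^2)$. For signs $\epsilon_\alpha$, let
$S=\sum_\alpha\epsilon_\alpha P(A_\alpha^2-\Delta_\alpha)P$. The restriction of
$A$ to any union of classes lies in $\Aa_n$, so $\|S\|_1\le2\delta_n$. Also
$\|S\|\le3$, so $\|S\|_2^2\le6\delta_n$. Averaging over the signs yields
$\sum_\alpha\|P(A_\alpha^2-\Delta_\alpha)P\|_2^2\le6\delta_n$. The last claim
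follows because $\sum_\alpha\|\Delta_\alpha\|_2^2\le\rho_n$ and
$0\le\wt A_\alpha^2\le PA_\alpha^2P$.
\end{proof}

We pass to Gaussian coefficients by Lindeberg's replacement method, as in
\cite{Cha}.

\begin{lemma}\label{lem3}
Suppose that $\delta_n\to0$ and that $X$ is admissible with $|a_n(p,q)|\le L$.
Let $X^g=\sum_\alpha g_\alpha X_\alpha$, with the $g_\alpha$ independent of $X$.
Then $\EE\tr(X-z)^{-1}-\EE\tr(X^g-z)^{-1}\to0$ for $z\notin\RR$.
\end{lemma}

\begin{proof}
Replace one class at a time. Let $Y$ be the current sum of the other classes,
and let $H$ be $X_\alpha$ or $g_\alpha X_\alpha$. With $R=(Y-z)^{-1}$ and
$R_H=(Y+H-z)^{-1}$,
$$
R_H=R-RHR+RHRHR-R_HHRHRHR\,.
$$
The first three terms have the same expectation for both choices of $H$.

For the last term we fix a realization, and take all norms without expectation.
The matrix $A=X/L$ lies in $\Aa_n$. Write $H=H_1+H_2$ with $H_1=P_AHP_A$. The
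matrix $T=R_HHR=R-R_H$ has norm at most $2/|\operatorname{Im}z|$, and the trace
of $R_HHRHRHR$ equals
$$
\tr(THRH_2R)+\tr(TH_2RH_1R)+\tr(R_HHRH_1RH_1R)\,.
$$
Its modulus is at most $C\|H\|_2(\|H_2\|_2+\|H_1\|_4^2)$. We sum over $\alpha$
using Cauchy--Schwarz, Lemma~\ref{lem2} and
$\sum_\alpha\|X_\alpha\|_2^2\le L^2$. After integrating over the $g_\alpha$, the
total is $O((\delta_n+1/n)^{1/2})$, uniformly in the realization of $X$.
\end{proof}

\noindent\emph{Proof that {\rm (iii)} implies {\rm (i)}.}
Let $X$ be admissible with $|a_n(p,q)|\le L$. Put $A=X/L$ and $Z=L\wt G_A$, so
that $X^g=LG_A$. Conditionally on $X$, the matrix $Z$ is Gaussian, with
$\|\EE_gZ^2\|\le2L^2$ and $\kappa(Z)\le L^8\kappa_n$. Lemma~\ref{lem2} gives
$\|X^g-Z\|_2\to0$. By \eqref{eq-squares} and the definition of $\delta_n$, the
matrix $\EE_gZ^2$ is within $o(1)$ of $\diag(L^2\Sigma_A)$ in $\|\cdot\|_1$. The
$p$-th diagonal entry of the latter is $\frac1n\sum_q|a_n(p,q)|^2$. It has mean
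$1$ and variance at most $L^4n^{-2}\sum_\alpha m_\alpha(p)^2$. Hence
\begin{equation}\label{eq-conditional}
\|\EE_gZ^2-1\|_1\;\le\;o(1)+L^2\rho_n^{1/2}\;\to\;0\,.
\end{equation}
We apply Lemma~\ref{lem1} conditionally and average over $X$. The moments of
$\EE\mu_Z$ then converge to those of $\sigma$. Thus $\EE\mu_{X^g}\to\sigma$, and
Lemma~\ref{lem3} gives $\EE\mu_X\to\sigma$.

Concentration follows from \cite{Pol}, and here is a short argument. If $f$ is
$C^1$, convex and $1$-Lipschitz, then $\tr f(X)$ is convex in $X$ with gradient
$f'(X)$. So resampling the class $\alpha$ decreases it by at most
$2Ln^{-1}|\alpha|^{1/2}\bigl(\tr(f'(X)_\alpha)^2\bigr)^{1/2}$. The Efron--Stein
inequality bounds its variance by $4L^2n^{-2}\max|\alpha|$, which tends to zero
by Lemma~\ref{lem2}. Linear combinations of such $f$ include all compactly
supported $C^2$ functions, so (i) holds.

\medskip

Clearly (i) implies (ii). For the rest of the proof we assume (ii) and derive
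(iii). Weak convergence does not control moments, so we first remove a small
part of each matrix.

Let $X$ be an admissible Gaussian ensemble. A \emph{bounded version} of $X$ is a
bounded Gaussian sequence $\wt X$ with $\|X-\wt X\|_2\to0$. One always exists.
Indeed, (ii) gives $\EE\tr(X^2-4)_+=1-\EE\tr\min(X^2,4)\to0$, and Jensen's
inequality gives $\tr(\EE X^2-4)_+\to0$. If $P$ is the spectral projection of
$\EE X^2$ for $[0,5]$, then
$$
\|X-PXP\|_2^2\le2\tr\bigl((1-P)\EE X^2\bigr)\le10\tr(\EE X^2-4)_+\to0\,,
$$
and we may take $\wt X=PXP$. By (ii) and \eqref{eq-khintchine}, all moments of
any bounded version converge to those of $\sigma$.

Next we build test ensembles from $X$. Split $\{1,\dots,n\}$ into sets
$I_0,I_1,I_2$, depending on $n$ in any way, and let $\Pi_0,\Pi_1,\Pi_2$ be the
coordinate projections. For $j=1,2$, using fresh copies of $X$ each time, put
$$
u_j=2^{-1/2}\,\Pi_0(X'+iX'')\Pi_j\,,\qquad U_j=u_j+u_j^*\,.
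$$
Then $\EE(u_jMu_j)=0$ for deterministic $M$, and
\begin{equation}\label{eq-block}
\Phi_{U_j}(M)=\Pi_0\Phi_X(\Pi_jM\Pi_j)\Pi_0+\Pi_j\Phi_X(\Pi_0M\Pi_0)\Pi_j\,.
\end{equation}
So, along the indices of a trace, the two occurrences of a copy of $U_j$
contribute only if one leaves $I_0$ and the other enters $I_0$. We call this the
\emph{direction rule}.

Let $W$ be an independent GUE matrix, normalized by $\Phi_W(M)=\tr(M)1$. Put
$W_j=\Pi_0W\Pi_j+\Pi_jW\Pi_0$ for $j=1,2$, and $W_0=W-W_1-W_2$. The direction
rule also holds for $W_1$ and $W_2$. For $s,t\in[0,1]$,
$$
Y(s,t)=W_0+\sqrt s\,U_1+\sqrt{1-s}\,W_1+\sqrt t\,U_2+\sqrt{1-t}\,W_2
$$
is an admissible Gaussian ensemble. Replacing $X$ by $\wt X$ in this
construction defines $\wt u_j$, $\wt U_j$ and a bounded version $\wt Y(s,t)$ of
$Y(s,t)$.

\begin{lemma}\label{lem4}
Under {\rm (ii)}, every admissible Gaussian ensemble satisfies
$\|\EE X^2-1\|_1\to0$. Moreover, $\delta_n\to0$.
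\end{lemma}

\begin{proof}
Take $I_2=\emptyset$, $Y=Y(1,0)$ and $\wt Y=W_0+\wt U_1$. Wick's formula gives
$$
\EE\tr\wt Y^4=2\tr(\EE\wt Y^2)^2+\EE\tr(\wt Y\wt Y'\wt Y\wt Y')\,.
$$
In the last term, the part involving only $\wt U_1$ vanishes by the direction
rule. Since $\Phi_{W_0}(M)=\tr(\Pi_0M)\Pi_0+\tr(\Pi_1M)\Pi_1$, the mixed parts
vanish too, and the part involving only $W_0$ is $O(n^{-2})$. Thus
$\tr(\EE\wt Y^2)^2\to1$. As $\tr\EE\wt Y^2\to1$ also, we get
$\|\EE\wt Y^2-1\|_2\to0$. By \eqref{eq-squares}, $\|\EE Y^2-1\|_1\to0$. The
$(I_0,I_0)$ block of this statement reads
$$
\bigl\|\Pi_0\bigl(\Phi_X(\Pi_1)-\tr\Pi_1\bigr)\Pi_0\bigr\|_1\to0\,.
$$

The sequence of partitions was arbitrary, so the convergence is uniform in the
partition. Assign each index to $I_0$ or $I_1$ by a fair coin. The matrix above
has zero diagonal, and its average is
$\frac18\bigl(\EE(X-\diag X)^2-1+\frac1n\bigr)$. Since $\|\diag X\|_2^2=1/n$,
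the first claim follows from \eqref{eq-squares}.

Given a sequence $A\in\Aa_n$, let $W_A$ be a real symmetric Gaussian matrix,
independent of $G_A$, with independent entries of variance
$\frac1n-|A_{pq}|^2$. Then $X=G_A+W_A$ is admissible and
$\EE X^2-1=\Sigma_A-\diag\Sigma_A$. This proves $\delta_n\to0$.
\end{proof}

\begin{lemma}\label{lem5}
Under {\rm (ii)}, $\kappa(\wt X)\to0$ for every bounded version $\wt X$ of an
admissible Gaussian ensemble $X$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem2} and \ref{lem4}, $\rho_n\to0$. Let $V$ be $U_j$ or $W_j$, and
let $M$ be deterministic. Independence of the classes gives
$$
\EE|\tr(MV)|^2=\sum_\alpha\EE|\tr(M_\alpha V_\alpha)|^2
\le\sum_\alpha\|M_\alpha\|_2^2\,\frac{|\alpha|}{n^2}\le\rho_n^{1/2}\|M\|_2^2\,.
$$
As $\|U_j-\wt U_j\|_2\to0$, it follows that, uniformly in $M$,
\begin{equation}\label{eq-linear}
\EE|\tr(MV)|^2\le o(1)\,\|M\|_2^2\qquad\text{for }V=\wt U_j,\ W_j\,.
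\end{equation}

\emph{Step 1: isolating one pattern.} We have
$\Phi_{\wt Y(s,t)}=\Phi_W+s\Psi_1+t\Psi_2$ with
$\Psi_j=\Phi_{\wt U_j}-\Phi_{W_j}$. Wick's formula is linear in the covariance of
each pair, so $\EE\tr\wt Y(s,t)^8$ is a polynomial of degree at most four. It
tends to $14$ at every point of $[0,1]^2$. Hence its coefficient of $s^2t^2$
tends to zero.

This coefficient is a sum over pairings of eight positions, with two pairs of
type $1$ and two of type $2$, where a pair of type $j$ has covariance $\Psi_j$.
Each summand is a signed sum of expected traces in which a pair of type $j$
carries a copy of $\wt U_j$ or of $W_j$.

Lemma~\ref{lem4}, applied to $Y(1,0)$ and $Y(0,1)$, gives $\|\Psi_j(1)\|_1\to0$.
As $\|\Psi_j(1)\|$ is bounded, also $\|\Psi_j(1)\|_2\to0$. So the summands in
which two cyclic neighbors are paired tend to zero.

In a non-zero term, the indices along the trace alternate between $I_0$ and
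$I_1\cup I_2$. The cyclic sequence of types is therefore $11112222$ or
$11221122$. By the direction rule, every pair joins positions of opposite
parity. For the first sequence, this forces two neighbors to be paired. For the
second, the only pairing without paired neighbors is $abcdbadc$, with $a,b$ of
type $1$ and $c,d$ of type $2$. It occurs in four rotations, which have the same
value.

In this pattern, each pair encloses on one of its two sides a product $M$ of two
distinct letters. If the pair carries $W_j$, integrating it out produces the
factor $\Phi_{W_j}(M)=\tr(\Pi_jM)\Pi_0+\tr(\Pi_0M)\Pi_j$. By \eqref{eq-linear},
this tends to zero in $\|\cdot\|_2$. The coefficient of $s^2t^2$ is thus
$4\kappa(\wt U_1,\wt U_2)+o(1)$, and so $\kappa(\wt U_1,\wt U_2)\to0$.

By \eqref{eq-kappa} and \eqref{eq-block}, $\kappa(\wt U_1,\wt U_2)$ is the
squared norm of $\Pi_1\Phi_{\wt X}\bigl(\wt u_2(\wt u_2')^*\bigr)\Pi_1$.
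Expanding $\wt u_2$ and $\wt u_2'$ gives four orthogonal terms of equal norm. We
conclude that
\begin{equation}\label{eq-partition}
\bigl\|\Pi_1\Phi_{\wt X}(\Pi_0\wt X'\Pi_2\wt X''\Pi_0)\Pi_1\bigr\|_2^2
=\kappa(\wt U_1,\wt U_2)\to0\,,
\end{equation}
uniformly in the partition.

\emph{Step 2: removing the projections.} Let $V$ be a product of one, two or
three independent copies of $\wt X$, with deterministic diagonal sign matrices
inserted anywhere. We claim that $\|\diag V\|_2\to0$, uniformly in the signs.
Let $E_p$ be the $p$-th diagonal matrix unit. Since $\Phi_{\wt X}$ is bounded for
the unnormalized Hilbert--Schmidt norm,
$$
\EE|V_{pp}|^2\le\|\EE(VE_pV^*)\|_{\rm HS}\le C\|\Phi_{\wt X}(E_p)\|_{\rm HS}\,.
$$
The $(q,q')$ entry of $\Phi_X(E_p)$ has modulus at most $1/n$, and vanishes
unless $(p,q)\sim_n(p,q')$. Hence
$\frac1n\sum_p\|\Phi_X(E_p)\|_{\rm HS}\le\rho_n^{1/2}$. Replacing $X$ by $\wt X$
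changes this average by at most $\|X-\wt X\|_2(\|X\|_2+\|\wt X\|_2)$. The claim
follows.

Put $D=\Phi_{\wt X}(\wt X'\wt X'')$, so that
$$
D_{p_1p_5}=\sum_{p_2,p_3,p_4}\EE_{\wt X}\bigl(\wt X_{p_1p_2}\wt X'_{p_2p_3}
\wt X''_{p_3p_4}\wt X_{p_4p_5}\bigr)\,.
$$
Assign the indices to $I_0,I_1,I_2$ independently and uniformly, and average the
matrix in \eqref{eq-partition}. The result is the same sum with a weight, namely
the probability that $p_1,\dots,p_5$ receive the labels $1,0,2,0,1$. The weight
depends only on which indices coincide. By M\"obius inversion, it is a fixed
linear combination, over partitions $\pi$ of $\{1,\dots,5\}$, of the indicators
that $i\mapsto p_i$ is constant on the blocks of $\pi$. The partition into
singletons has coefficient $3^{-5}$. The partition that joins only $1$ and $5$
has coefficient $3^{-4}-3^{-5}$.

Every other partition joins some $i<j$ with $(i,j)\ne(1,5)$. Keep the constraint
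$p_i=p_j$. Write each remaining constraint $p_k=p_l$ as
$\EE(\epsilon_{p_k}\epsilon_{p_l})$, with fresh independent random signs. The
term becomes an average of products that contain a factor $\diag V$ as above.
By H\"older's inequality it tends to zero in $\|\cdot\|_1$.

Thus \eqref{eq-partition} gives $\|D+2\diag D\|_1\to0$. Taking the diagonal part
is a contraction for $\|\cdot\|_1$, so $\|\diag D\|_1\to0$, and then
$\|D\|_1\to0$. As $\|D\|_4$ is bounded, $\kappa(\wt X)=\|D\|_2^2\to0$.
\end{proof}

For any sequence $A\in\Aa_n$, Lemmas~\ref{lem2} and \ref{lem4} show that
$\wt G_A+W_A$ is a bounded version of the admissible ensemble $G_A+W_A$.
Monotonicity and Lemma~\ref{lem5} give
$\kappa(\wt G_A)\le\kappa(\wt G_A+W_A)\to0$. Hence $\kappa_n\to0$, and
Theorem~\ref{theo1} is proved. \qed

\subsection*{Proof of Theorem \ref{theo2}}
By Wick's formula, $\EE\tr G^{2k}$ is a sum over patterns. Each contributes
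$n^{-k-1}$ times the number of closed walks that follow it. A non-crossing
pattern contributes at least $1$. The $(p,p')$ entry of $\EE G^2$ is
$\frac1n\#\{q\,|\,(p,q)\sim_n(q,p')\}$, so $\tr(\EE G^2)^2=1+N_4/n^3$. The
pattern $aabbccdd$ contributes $\tr(\EE G^2)^4\ge1+N_4/n^3$. Therefore
\begin{equation}\label{eq-eighth}
\EE\tr G^8\;\ge\;14+N_4/n^3+N_8/n^5\,,
\end{equation}
and (a) implies (b).

Assume (b), and put $\theta=(N_4/n^3)^{1/2}$. For $A\in\Aa_n$, write $Z=G_A$,
$\Sigma=\Sigma_A$, $\Phi=\Phi_Z$, $P=P_A$, $Q=1-P$ and $\wt Z=PZP$. All limits
below are uniform in $A$. Entrywise comparison with $G$ gives
$\|\Sigma-\diag\Sigma\|_2\le\theta$ and $\kappa(Z)\le N_8/n^5$. In particular
$\delta_n\le\theta\to0$. It remains to pass from $Z$ to $\wt Z$. We have
$$
ZZ'-\wt Z\wt Z'=QZZ'+PZQZ'+PZPZ'Q\,.
$$
Now $0\le\Phi(P),\Phi(Q)\le\Sigma$ and
$\tr\Phi(Q)=\tr(\Sigma Q)\le2\delta_n$. The squared norms of the three terms are
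therefore
\begin{align*}
\tr(\Phi(Q)\Sigma)&\le2\delta_n+\theta(1+\theta)\,,\\
\tr(\Phi(P)Q\Sigma Q)&\le\|\Sigma Q\|_2^2\le(\delta_n^{1/2}+\theta)^2\,,\\
\tr(P\Phi(P)P\Phi(Q))&\le4\delta_n\,.
\end{align*}
For a Hermitian contraction $H$ we have $-\Sigma\le\Phi(H)\le\Sigma$, and so
$\|\Phi(H)\|_2\le\|\Sigma\|_2\le1+\theta$. By duality,
$\|\Phi(M)\|_1\le2(1+\theta)\|M\|_2$ for all $M$. Hence
$$
\|\Phi_{\wt Z}(\wt Z\wt Z')\|_1=\|P\Phi(\wt Z\wt Z')P\|_1
\le\kappa(Z)^{1/2}+2(1+\theta)\|ZZ'-\wt Z\wt Z'\|_2\to0\,.
$$
The same matrix is bounded in $\|\cdot\|_4$, so $\kappa(\wt Z)\to0$. Thus
$\kappa_n\to0$, and Theorem~\ref{theo1} gives (c).

Finally, assume (C2), and let $X$ be admissible with bounded moments. In the
expansion of $\EE\tr X^k$, only closed walks that visit no class exactly once
contribute. Such a walk visits at most $k/2$ classes, and each step in a class
already visited can be chosen in at most $B$ ways. So there are
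$O(n^{1+k/2})$ such walks, as in \cite{SS}, and all moments of $\EE\mu_X$ are
bounded. Hence (c) implies \eqref{eq-wigner} for $X$. Conversely,
\eqref{eq-wigner} for $X=G$ and $k=8$ is (a). \qed

\section{Examples}\label{examples}

\subsection{Conditions (C1) and (C3)}
We use the following count, a form of the one in \cite[Lemma 2]{SS}. Suppose
that no class has two positions in one row. Consider a pattern with $k$ letters
in which $a$ crosses $b$, and a set $\mathcal T$ of classes. The number of closed
walks that follow the pattern and have their $a$-steps in a class from
$\mathcal T$ is at most
\begin{equation}\label{eq-count}
n^{k-2}\sum_{\alpha\in\mathcal T}|\alpha|^2\,.
\end{equation}
To see this, first choose both $a$-steps. They cut the walk into two arcs, each
containing one $b$-step. Fill in one arc from both ends, so that its $b$-step is
determined, and then fill in the other arc. Each letter other than $a$ and $b$
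gives at most $n$ choices at its first occurrence, and a repeated letter gives
at most one.

\begin{coro}
Conditions {\rm (C1)} and {\rm (C3)} force the semicircle law.
\end{coro}

\begin{proof}
By (C3), only $o(n^2)$ positions are equivalent to another position in the same
row or column. Split each of them off into a class $\{(p,q),(q,p)\}$. The refined
relation has at most one position of a class in each row, so $N_4=0$. By (C1) it
satisfies $\sum_\alpha|\alpha|^2=o(n^3)$, so \eqref{eq-count} gives
$N_8=o(n^5)$. It therefore forces the semicircle law. An ensemble admissible for
the original relation becomes admissible for the refined one if the entries
that were split off are replaced by independent signs. This changes it by $o(1)$
in $\|\cdot\|_2$.
\end{proof}

\subsection{The eighth moment is needed}\label{sec-group}
We construct relations satisfying (C2) and (C3) for which the first seven
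moments of $G$ converge to those of $\sigma$, but the eighth does not.

Let $\Gamma$ be a symmetric group of growing degree. The proportion of
involutions in $\Gamma$ tends to zero. So does the probability $c(\Gamma)$ that
two random elements commute. Let $n=3|\Gamma|$, with index set
$\Gamma\times\{0,1,2\}$. (For other $n$, use independent entries.) For each
$h\in\Gamma$, form a \emph{left class} and a \emph{right class}, consisting
respectively of the positions
$$
\bigl((x,0),(hx,1)\bigr)\qquad\text{and}\qquad\bigl((x,0),(xh,2)\bigr)\,,
\qquad x\in\Gamma\,,
$$
and their transposes. All other classes are of the form $\{(p,q),(q,p)\}$.

No class has two positions in a row, so $\EE G^2=1$, and paired neighbors can be
removed from a pattern without changing its contribution. Up to rotation, a
crossing pattern of length at most six then reduces to $abab$, $abcabc$ or
$abcbac$. By \eqref{eq-count}, walks that use a class $\{(p,q),(q,p)\}$ are
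negligible for these patterns.

Suppose one of the remaining walks used both left and right classes. One of the
two kinds would then be represented by a single letter. Its two steps would be
cyclically consecutive, since they enter and leave layer $1$ or layer $2$. None
of the three patterns allows this. By symmetry it suffices to consider left
classes and walks starting in layer $0$. The three patterns then close up only
if, respectively,
$$
(b^{-1}a)^2=1\,,\qquad c^{-1}(ba^{-1})c=a^{-1}b\,,\qquad
c^{-1}(ab^{-1})c=a^{-1}b\,.
$$
For random $a,b,c\in\Gamma$, the first equation has probability $o(1)$, and the
other two have probability at most $c(\Gamma)$. So \eqref{eq-wigner} holds for
$G$ and $k\le7$.

On the other hand, left and right multiplications commute. If $a,b$ are left
classes and $c,d$ are right classes, the pattern $abcdbadc$ closes up from every
point of layer $0$. Thus $N_8\ge(n/3)^5$, and the semicircle law is not forced.

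Now keep only the left classes, and split the right classes into pairs
$\{(p,q),(q,p)\}$. A walk from layer $0$ that uses only left classes follows
$abcdbadc$ exactly when $b^{-1}a$ commutes with $d^{-1}c$, and similarly from
layer $1$. With \eqref{eq-count}, this gives $N_8=o(n^5)$. These relations force
the semicircle law although they violate (C1). The same is true if only the
right classes are kept.

\subsection{Very few classes}
We prove Theorem~\ref{theo3}. If the semicircle law is forced, then
$\max|\alpha|=o(n^2)$ by Theorem~\ref{theo1} and Lemma~\ref{lem2}. So the number
of classes tends to infinity.

For the converse, let $d$ be the bounded Lipschitz distance, and fix $L\ge1$ and
$0<\varepsilon<1$. We will find $K$ such that, for all large $n$, some relation
with at most $K$ classes satisfies
\begin{equation}\label{eq-few}
\PP\bigl(d(\mu_X,\sigma)>2\varepsilon\bigr)\le2\varepsilon
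\end{equation}
for every admissible $X$ with $|a_n(p,q)|\le L$. Letting $L\to\infty$ and
$\varepsilon\to0$ slowly with $n$ then proves the theorem.

Call a tuple $Y=(Y^1,\dots,Y^r)$ of matrices in $L\Aa_n$ \emph{balanced} if
$$
\Bigl\|\frac1r\sum_jY^j\Bigr\|_2\le\eta\qquad\text{and}\qquad
\frac1{n^2}\sum_{p,q}\Bigl|\frac nr\sum_j|Y^j_{pq}|^2-1\Bigr|\le\eta\,.
$$
For a symmetric array $J$ with values in $\{1,\dots,r\}$, put
$Y^J_{pq}=Y^{J(p,q)}_{pq}$. Say that $J$ is \emph{bad} for $Y$ if
$d(\mu_{Y^J},\sigma)>\varepsilon$. There are $\eta,c>0$, depending only on $L$
and $\varepsilon$, such that a uniformly random $J$ satisfies
\begin{equation}\label{eq-bad}
\PP(J\text{ is bad for }Y)\le e^{-cn^2}
\end{equation}
for all large $n$ and all balanced $Y$. Indeed, $Y^J$ has independent entries.
Center them, normalize those of variance at least $1/(2n)$, and replace the
others by random signs divided by $\sqrt n$. This gives a Wigner matrix with
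bounded entries at distance $O(\sqrt\eta)$ from $Y^J$ in $\|\cdot\|_2$. So
$\EE\mu_{Y^J}$ is as close to $\sigma$ as we wish when $\eta$ is small and $n$
is large. By \cite[Theorem 1.1]{GZ}, for convex Lipschitz $f$, a fixed deviation
of $\tr f(Y^J)$ from its mean has probability at most $e^{-c'n^2}$. Finitely
many such $f$ suffice to obtain \eqref{eq-bad}.

By Markov's inequality, we can fix $r=r(L,\varepsilon)$ so that $r$ independent
copies of any $X$ as in \eqref{eq-few} are balanced with probability at least
$1-\varepsilon$. Let $\Nn$ be a set of balanced tuples that approximates every
balanced tuple entrywise within $\varepsilon/\sqrt n$. We may assume
$|\Nn|\le C^{rn^2}$ with $C=C(L,\varepsilon)$. Fix an integer $m$ with
$cm>r\log C+1$.

Call $(\xi^1,\dots,\xi^m)$, with $\xi^i\in\{1,\dots,r\}^K$, \emph{even} if no
element of $\{1,\dots,r\}^m$ occurs more than $2Kr^{-m}$ times among the $K$
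vectors $(\xi^1_\alpha,\dots,\xi^m_\alpha)$. By the law of large numbers, we can
fix $K$ so that the proportion of even tuples exceeds $1-\varepsilon^m$.

Let $\chi$ be a uniformly random symmetric coloring of the positions with $K$
colors. For an even tuple, the joint law of
$\xi^1\circ\chi,\dots,\xi^m\circ\chi$ has density at most $2^{n^2}$ with respect
to that of $m$ independent uniform symmetric arrays. By \eqref{eq-bad}, the
probability that all $m$ arrays are bad, for some $Y\in\Nn$ and some even tuple,
is at most
$$
r^{Km}\,C^{rn^2}\,2^{n^2}e^{-cmn^2}\,.
$$
This tends to zero. Fix a coloring $\chi$ for which the event does not occur,
and take its color classes as the classes of $\sim_n$. For each $Y\in\Nn$, the
proportion of $\xi$ with $\xi\circ\chi$ bad is less than $\varepsilon$.
Otherwise the $m$-tuples of such $\xi$ would include an even one.

Finally, let $X$ be as in \eqref{eq-few}, let $Y$ consist of $r$ independent
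copies of $X$, and let $\xi$ be uniform and independent of $Y$. Because the
classes are independent, $Y^{\xi\circ\chi}$ has the same law as $X$. With
probability at least $1-\varepsilon$, the tuple $Y$ is balanced. Replacing it by
its approximation in $\Nn$ then changes $\mu_{Y^{\xi\circ\chi}}$ by at most
$\varepsilon$ in the distance $d$. This proves \eqref{eq-few}. \qed

\medskip

Two applications of Cauchy--Schwarz show that a relation with $K\le n$ classes
has $N_4\ge n^2(n/K-1)^2$. For $K_n=o(\sqrt n)$, the relations just constructed
thus satisfy (c) but not (b) in Theorem~\ref{theo2}.

\section{Asymptotic Freeness}\label{freeness}

Asymptotic freeness of independent ensembles is discussed in \cite{SS} under
(C1)--(C3). For ensembles that share their relations, it follows from the
semicircle law alone. Let $s_1,\dots,s_m$ be free standard semicircular elements
with respect to a trace $\tau$.

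\begin{theo}\label{theo4}
Suppose that the relations $\sim_n$ force the semicircle law, and let
$X^{(1)},\dots,X^{(m)}$ be independent admissible ensembles. Then, for
$f_1,\dots,f_k\in C_0(\RR)$ and all indices $i_1,\dots,i_k$,
$$
\lim_{n\to\infty}\EE\tr\bigl(f_1(X^{(i_1)})\cdots f_k(X^{(i_k)})\bigr)
=\tau\bigl(f_1(s_{i_1})\cdots f_k(s_{i_k})\bigr)\,.
$$
\end{theo}

\begin{proof}
By approximation, we may assume that the entries are bounded by $L/\sqrt n$ and
that $f_j(x)=(x-z_j)^{-1}$ with $z_j\notin\RR$. Form the block matrix with
diagonal blocks $X^{(i_j)}-z_j$ and identity blocks just above them. Its inverse
is bounded in terms of the $z_j$, and its upper right block is, up to sign, the
product of the resolvents. Each $X^{(i)}_\alpha$ enters this matrix additively,
in some of the diagonal blocks. So the proof of Lemma~\ref{lem3} applies.
Together with Lemma~\ref{lem2}, it lets us replace $X^{(i)}$ by
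$Z^{(i)}=L\wt G_{A_i}$, where $A_i=X^{(i)}/L$ and the Gaussian coefficients are
independent for different $i$.

For any deterministic sequences $A_1,A_2\in\Aa_n$, the sum
$(G_{A_1}+G_{A_2})/\sqrt2$ with independent coefficients becomes admissible
after we add a Gaussian matrix with independent entries. Lemma~\ref{lem5} and
monotonicity then give $\kappa(\wt G_{A_1},\wt G_{A_2})\to0$. Hence,
conditionally on the $X^{(i)}$ and uniformly in their values,
$\kappa(Z^{(i)},Z^{(j)})\to0$ for all $i,j$.

Now repeat the proof of Lemma~\ref{lem1} conditionally for a mixed moment, using
\eqref{eq-conditional}. Suppose that a pair carrying $Z^{(i)}$ encloses a product
$w$ of distinct copies of $Z^{(j_1)},\dots,Z^{(j_l)}$. In \eqref{eq-key}, $v$ is
then a product of two copies of $Z^{(i)}$, and $\Phi^l(v)$ becomes
$\Phi_{Z^{(j_l)}}\cdots\Phi_{Z^{(j_1)}}(v)$. The norm of this matrix is at most
$C\kappa(Z^{(j_1)},Z^{(i)})^{1/2}$. So only non-crossing pairings survive, and
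the mixed moments of the $Z^{(i)}$ converge to those of the $s_i$. Since $\sigma$
has compact support, we can approximate each $f_j$ by polynomials in
$L^k(\sigma)$, and H\"older's inequality completes the proof.
\end{proof}

It matters that the relations are the same. Let $G_1$ and $G_2$ be independent
versions of $G$ for the two relations at the end of Section~\ref{sec-group}, one
with left classes and one with right classes. Both relations force the
semicircle law, and both matrices are bounded. However, along $n=3|\Gamma|$ the
pattern $abcdbadc$ gives $\EE\tr(G_1^2G_2^2G_1^2G_2^2)\ge3+3^{-5}$, whereas the
value for free semicircular elements is $3$.

\end{document}
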